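\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathtt{Sym}(n)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\title{\textbf{A short proof of the quadratic asymptotics for Lagrangian mean curvature equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao and Liu proved that solutions of a class of Lagrangian mean curvature
equations $F_\tau(\lambda(D^2u))=f(x)$ in exterior domains are asymptotic to
quadratic polynomials, assuming quadratic growth unless $f$ is constant. We give
one short proof for constant and variable $f$. Its tools are the comparison
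principle, the interior $C^{2,\alpha}$ estimate for uniformly elliptic equations
and the Newtonian potential. The growth assumption is replaced by a necessary
inequality on the number $f(\infty)$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Warren \cite{Warren} considered gradient graphs $(x,Du(x))$ in $\R^n\times\R^n$
under the metrics $g_\tau=\sin\tau\,\delta_0+\cos\tau\,g_0$, which join the
pseudo-Euclidean metric $g_0=2\sum dx_i\,dy_i$ to the Euclidean metric
$\delta_0$. Prescribing the mean curvature outside a bounded open set $\Omega$
leads to
\begin{equation}\label{eq}
F_\tau(\lambda(D^2u))=f(x)\quad\text{in }\R^n\setminus\overline\Omega .
\end{equation}
Here $\lambda(D^2u)$ lists the eigenvalues of $D^2u$ and, with $a=\cot\tau$ and
$b=\sqrt{|a^2-1|}$,
\[
F_\tau(\lambda)=
\begin{cases}
\displaystyle\frac{\sqrt{a^2+1}}{2b}\sum_{i=1}^n\ln\frac{\lambda_i+a-b}{\lambda_i+a+b},&0<\tau<\frac\pi4,\\
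\displaystyle-\sqrt2\sum_{i=1}^n\frac1{1+\lambda_i},&\tau=\frac\pi4,\\
\displaystyle\frac{\sqrt{a^2+1}}{b}\sum_{i=1}^n\arctan\frac{\lambda_i+a-b}{\lambda_i+a+b},&\frac\pi4<\tau<\frac\pi2,\\
\displaystyle\sum_{i=1}^n\arctan\lambda_i,&\tau=\frac\pi2.
\end{cases}
\]

The endpoint $\tau=0$ corresponds to the Monge--Amp\`ere equation. Its quadratic
asymptotics are due to Caffarelli--Li \cite{CL} for constant $f$ and to
Bao--Li--Zhang \cite{BLZ} for variable $f$; see Qi--Bao \cite{QB} for H\"older
continuous $f$. Li--Li--Yuan \cite{LLY} treated constant $f$ at $\tau=\frac\pi4$
and $\tau=\frac\pi2$ through an exterior Liouville theorem for uniformly elliptic
equations $F(D^2u)=0$. Other approaches to such equations are in \cite{LZ,LL}.

Bao and Liu \cite{BL} obtained the asymptotics of \eqref{eq} for constant $f$ and
$0<\tau<\frac\pi2$, and for variable $f$ and $0<\tau\le\frac\pi4$ when $u$ grows
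at most quadratically. They shortened and sharpened the latter argument in
\cite{LB}. Both versions use the growth assumption, the level set method of
\cite{CL,BLZ}, and bounds for Green's functions of operators with variable
coefficients. We give a proof which needs none of these, and no exterior
Liouville theorem.

Throughout, $n\ge3$, $\Sym$ is the space of symmetric $n\times n$ matrices, and
$c,C$ are positive constants which may depend on the solution. For an integer
$l\ge0$, $0<\alpha<1$ and $s>0$, we write $\phi=O_{l,\alpha}(|x|^{-s})$ if
\[
\|\phi(R\,\cdot)\|_{C^{l,\alpha}(\R^n\setminus B_1)}\le CR^{-s}\quad\text{for all large }R.
\]
We also set
\[
F_\tau^*=\lim_{t\to+\infty}F_\tau(t,\dots,t),\qquad
\omega_s(r)=\begin{cases}r^{2-\min\{s,n\}},&s\ne n,\\ r^{2-n}\ln r,&s=n.\end{cases}
\]
In particular $F^*_\tau=0$ for $0<\tau\le\frac\pi4$.

\begin{theorem}\label{main}
Let $u\in C^2(\R^n\setminus\overline\Omega)$ solve \eqref{eq}, where
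\begin{equation}\label{decay}
f-f(\infty)=O_{l,\alpha}(|x|^{-\zeta})\quad\text{for some }\zeta>2,\ l\ge0,\ 0<\alpha<1,
\end{equation}
and
\begin{equation}\label{nondeg}
f(\infty)<F_\tau^* .
\end{equation}
Assume one of the following:
\begin{enumerate}[\upshape(i)]
\item $0<\tau<\frac\pi4$ and $D^2u>(b-a)I$;
\item $\tau=\frac\pi4$ and $D^2u>-I$;
\item $\frac\pi4<\tau\le\frac\pi2$ and $D^2u\ge(\varepsilon_0-a)I$ for some $\varepsilon_0>0$;
\item $\frac\pi4<\tau<\frac\pi2$, $D^2u>-(a+b)I$ and
$\big|\frac{bf(\infty)}{\sqrt{a^2+1}}+\frac{n\pi}4\big|>\frac{n-2}2\pi$;
\item $\tau=\frac\pi2$ and $f(\infty)>\frac{n-2}2\pi$.
\end{enumerate}
Then there are $A\in\Sym$, $\beta\in\R^n$ and $\gamma\in\R$ such that, for large $|x|$,
\begin{equation}\label{asym}
\Big|D^k\Big(u(x)-\frac12x^TAx-\beta\cdot x-\gamma\Big)\Big|
\le C|x|^{-k}\omega_\zeta(|x|),\quad k=0,\dots,l+2.
\end{equation}
Moreover $F_\tau(\lambda(A))=f(\infty)$, and in {\upshape(i)--(iv)} the matrix
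$A$ obeys the lower bound assumed for $D^2u$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main result of \cite{BL}, namely Theorem 1.9
there with its exterior version, together with Theorems 1.2--1.6, 1.8 and
1.14--1.17, subject to the correction at $\zeta=n$ in Remark \ref{sharp}.
(The separate statements of \cite{BL} on $\tau=0$ are neither used nor reproved
here.) Let us check the hypotheses.

In each case $F_\tau$ is a sum of strictly increasing functions of the single
eigenvalues, so \eqref{nondeg} is automatic for constant $f$. It also follows
from $u\le C(1+|x|^2)$, since $f(\infty)=F^*_\tau$ would force all eigenvalues of
$D^2u$ to tend to $+\infty$.

Two decay conditions appear in \cite{BL}. The first is
$D^k(f-f(\infty))=O(|x|^{-n-\varepsilon})$ for $k\le2$. It gives
$|f(x)-f(x')|\le CR^{-n-\varepsilon}\min\{1,|x-x'|\}$ for $|x|,|x'|\ge R$. Hence
\eqref{decay} holds with $l=0$, any $\alpha<\min\{\varepsilon,1\}$ and
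$\zeta=n+\varepsilon-\alpha>n$. The second is
$D^k(f-f(\infty))=O(|x|^{-\zeta-k})$ for $k\le m$, which gives \eqref{decay}
with $l=m-1$.
\end{remark}

\begin{remark}\label{sharp}
The logarithm at $\zeta=n$ is missing in \cite{BL} and is included in \cite{LB}.
It cannot be removed. Let $\phi$ be smooth and equal to $|x|^{2-n}\ln|x|$ outside
$B_1$, where $\Delta\phi=(2-n)|x|^{-n}$. For small $\epsilon>0$, the function
$u=\frac12|x|^2+\epsilon\phi$ has Hessian close to $I$. Expanding $F_\tau$ at $I$
shows that its right hand side satisfies \eqref{decay} with $\zeta=n$ and every
$l$. Nor can \eqref{nondeg} be removed: $u=|x|^{\zeta+2}$ satisfies
\eqref{decay} with $f(\infty)=F_\tau^*$.
\end{remark}

As in \cite{Yuan1,Yuan2,Warren,LLY,BL}, we make the equation uniformly elliptic
by a Legendre transform. The difficulty is that $f$ decays in the old variable,
and not a priori in the new one; this is what the growth assumption is used for
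in \cite{BL,LB}. Our main point is to absorb $f-f(\infty)$ \emph{before} the
transform, by adding and subtracting a convex function of linear growth. The
transform is then within $CR$ of a solution of the homogeneous equation on every
large ball $B_R$.

The remaining ingredients are adapted from earlier work. Comparison with
Dirichlet solutions on large domains is used in \cite{CL,BLZ,LL}. Our iteration
is that of Caffarelli \cite{Caf}, started from infinity as in the Liouville
theorem of Avellaneda--Lin \cite{AL}. The nondegeneracy of the limit is a variant
of the strip argument of \cite{LLY}, and improving the decay by potentials goes
back to \cite{CL,BLZ}.

Section \ref{sec-hess} shows that the Hessian converges at the rate $|x|^{-1}$,
for a general class of equations. Section \ref{sec-lin} passes from this rate to
\eqref{asym}. Section \ref{sec-proof} checks that \eqref{eq} belongs to the class.

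\section{Convergence of the Hessian}\label{sec-hess}

In this section $G:\Sym\to\R$ is concave or convex, and uniformly elliptic: for
some $\sigma>0$,
\[
\sigma\tr S\le G(M+S)-G(M)\le\sigma^{-1}\tr S\quad\text{whenever }S\ge0 .
\]
We recall the classical theory of Evans, Krylov and Caffarelli, which requires no
smoothness of $G$; see \cite[Theorems 6.6 and 8.1, and Chapter 9]{CC}.

\begin{theorem}\label{EK}
The Dirichlet problem for $G(D^2h)=0$ in $B_r$ with continuous boundary values
has a solution in $C^2(B_r)\cap C(\overline{B_r})$. There is
$\bar\alpha(n,\sigma)\in(0,1)$ such that, if $0<\alpha<\bar\alpha$,
$w\in C^2(B_r)$ solves $G(D^2w)=g$, and $P$ is a polynomial of degree at most two
with $G(D^2P)=0$, then
\[
\sup_{B_{r/2}}|D^2w-D^2P|+r^\alpha[D^2w]_{\alpha;B_{r/2}}
\le C_0\Big(r^{-2}\sup_{B_r}|w-P|+\sup_{B_r}|g|+r^\alpha[g]_{\alpha;B_r}\Big),
\]
where $C_0=C_0(n,\sigma,\alpha)$.
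\end{theorem}

This is the usual estimate for $w-P$ and the operator $G(D^2P+\cdot)$. We deduce
the following result.

\begin{theorem}\label{hess}
Suppose $G(0)\ne0$, $\zeta>2$, $0<\alpha<\bar\alpha$ and $\delta>0$. Let $U$ be a
$C^2$ function outside a ball, with $D^2U\ge2\delta I$ and
\[
G\big((D^2U)^{-1}\big)=g=O_{0,\alpha}(|x|^{-\zeta}).
\]
Then $D^2U-\tA^{-1}=O_{0,\alpha}(|x|^{-1})$ for some positive definite matrix $\tA$.
\end{theorem}

\begin{proof}
We use the $C^2$ function $\psi(x)=|x|-\ln(1+|x|)$, which satisfies
\begin{equation}\label{psi}
0\le\psi\le|x|,\qquad|D\psi|\le1,\qquad(1+|x|)^{-2}I\le D^2\psi\le(1+|x|)^{-1}I.
\end{equation}

We may assume that $U\in C^2(\R^n)$ and $D^2U\ge\delta I$, with the equation
holding for large $|x|$. Indeed, multiply $U$ by a cutoff to get
$U_1\in C^2(\R^n)$ equal to $U$ near infinity, and fix $\Lambda$ so large that
$D^2(U_1+\Lambda\psi)\ge2\delta I$ in $\R^n$. Take $\chi\in C_c^\infty(B_2)$ with
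$\chi=1$ on $B_1$. By \eqref{psi}, the Hessian of $\chi(x/R)\psi$ is $O(1/R)$
outside $B_R$. So for large $R$ we can replace $U$ by $U_1+\Lambda\chi(x/R)\psi$.

Let $v(y)=\sup_x\{x\cdot y-U(x)\}$ be the Legendre transform of $U$. Then $DU$
and $Dv$ are inverse diffeomorphisms of $\R^n$, and
$D^2v(DU(x))=(D^2U(x))^{-1}\le\delta^{-1}I$.

\medskip
\textit{Step 1: Comparison with the homogeneous equation.}
For $R\ge1$, let $h_R$ solve $G(D^2h_R)=0$ in $B_R$ with $h_R=v$ on
$\partial B_R$. We claim that
\begin{equation}\label{close}
|v-h_R|\le CR\quad\text{in }B_R .
\end{equation}

Let $v_\pm$ be the Legendre transforms of $U\mp\frac\delta2\psi$. The latter
functions have Hessian at least $\frac\delta2I$, so the suprema defining $v(y)$
and $v_\pm(y)$ are attained in $|x|\le C(1+|y|)$. Since $0\le\psi\le|x|$,
\begin{equation}\label{vpm}
|v_\pm(y)-v(y)|\le C(1+|y|).
\end{equation}
Given $x$, put $N=(D^2U(x))^{-1}$, $t=\frac\delta2(1+|x|)^{-2}$ and
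$y_\pm=D(U\mp\frac\delta2\psi)(x)$. As $0<tN\le\frac12I$, \eqref{psi} gives
\[
D^2v_+(y_+)\ge(N^{-1}-tI)^{-1}\ge N+\tfrac t2N^2,\qquad
D^2v_-(y_-)\le(N^{-1}+tI)^{-1}\le N-\tfrac t2N^2 .
\]
For large $|x|$ we have $\tr N^2\ge c$, because $G(N)\to0\ne G(0)$. Thus, for
large $|x|$,
\[
\pm G(D^2v_\pm(y_\pm))\ge\tfrac{\sigma t}2\tr N^2-|g(x)|\ge c|x|^{-2}-C|x|^{-\zeta}\ge0 .
\]
The maps $x\mapsto y_\pm$ are homeomorphisms of $\R^n$, so
$\pm G(D^2v_\pm)\ge0$ outside a compact set. Since $D^2\psi>0$, for a large
constant $\Lambda'$ we obtain
\[
G\big(D^2(v_++\Lambda'\psi)\big)\ge0\ge G\big(D^2(v_--\Lambda'\psi)\big)\quad\text{in all of }\R^n .
\]
By \eqref{vpm}, both $v_\pm\pm\Lambda'\psi$ are within $CR$ of $v$ on
$\overline{B_R}$. The comparison principle yields
$v_++\Lambda'\psi-CR\le h_R\le v_--\Lambda'\psi+CR$ in $B_R$, which proves
\eqref{close}.

\medskip
\textit{Step 2: Iteration from infinity.}
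Let $\mathcal P$ be the set of polynomials $P$ of degree at most two with
$G(D^2P)=0$. It is closed, and nonempty by ellipticity. For $R\ge1$ set
\[
E(R)=R^{-2}\min_{P\in\mathcal P}\,\sup_{B_R}|v-P|,
\]
and let $P_R$ be a minimizer. The function $E$ is bounded because $D^2v$ is. By
Theorem \ref{EK} and \eqref{close},
$R^\alpha[D^2h_R]_{\alpha;B_{R/2}}\le C_0(E(R)+C/R)$. The second order Taylor
polynomial of $h_R$ at $0$ lies in $\mathcal P$. Using it as a competitor, we find
\[
E(\eta R)\le C_0\eta^\alpha E(R)+C\eta^{-2}R^{-1}\quad\text{for }0<\eta\le\tfrac12,\ \eta R\ge1 .
\]
Fix $\eta$ with $C_0\eta^\alpha\le\frac12$. Then $E(R)\le\frac12E(R/\eta)+C/R$
for $R\ge1$, and so $E(R)\le2^{-j}E(R/\eta^j)+2C/R$ for all $j$. Letting
$j\to\infty$ gives $E(R)\le2C/R$.

For $R\le R'\le2R$ we now have $|P_R-P_{R'}|\le CR$ in $B_R$, whence
$|D^2P_R-D^2P_{R'}|\le C/R$. Summing over dyadic radii, $D^2P_R$ has a limit
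$\tA$, with $G(\tA)=0$ and $|D^2P_R-\tA|\le C/R$. Therefore there are affine
functions $\ell_R$ such that
\begin{equation}\label{quad}
\big|v(y)-\tfrac12y^T\tA y-\ell_R(y)\big|\le CR\quad\text{in }B_R,\quad R\ge1 .
\end{equation}

\medskip
\textit{Step 3: Positivity of $\tA$.}
Second differences eliminate $\ell_R$ from \eqref{quad}:
\begin{equation}\label{second}
\big|v(z+y)+v(z-y)-2v(z)-y^T\tA y\big|\le C_1(1+|y|+|z|),\quad y,z\in\R^n.
\end{equation}
Let $e$ be a unit vector. The definition of $v$ gives
$v(\pm Re)\ge C_1R-U(\pm C_1e)$. Taking $z=0$ and $y=Re$ in \eqref{second}, we
get $R^2e^T\tA e\ge C_1R-C$, which is positive for large $R$. Hence $\tA>0$.

Next take $z=y$ in \eqref{second} and use $v\ge-U(0)$. This gives
$v(2y)\ge y^T\tA y-C(1+|y|)$. By convexity $y\cdot Dv(y)\ge v(y)-v(0)$, so
$|Dv(y)|\ge c|y|$ for large $|y|$.

\medskip
\textit{Step 4: The Hessian.}
The class $O_{0,\alpha}(|x|^{-s})$ is preserved under $\phi\mapsto\phi\circ T$
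when $T$ is Lipschitz and $|T(x)|\ge c|x|$ near infinity. By Step 3 this applies
to $T=Dv$, so
\[
G(D^2v)=g\circ Dv=O_{0,\alpha}(|y|^{-\zeta}).
\]
For large $|y|$, apply Theorem \ref{EK} in $B_{|y|/2}(y)$, with the polynomial in
\eqref{quad} for $R=2|y|$:
\[
|D^2v(y)-\tA|+|y|^\alpha[D^2v]_{\alpha;B_{|y|/4}(y)}\le C|y|^{-1}.
\]
The first term also controls the H\"older quotients of distant points, so
$D^2v-\tA=O_{0,\alpha}(|y|^{-1})$. Since $\tA>0$, the same holds for
$(D^2v)^{-1}-\tA^{-1}$. In particular $D^2U=(D^2v)^{-1}\circ DU$ is bounded. Thus
$DU$ is Lipschitz, with $|DU(x)|\ge\delta|x|-C$, and composing with $T=DU$
finishes the proof.
\end{proof}

\section{The Linearized Equation}\label{sec-lin}

Once the Hessian converges, it suffices to linearize at its limit.

\begin{theorem}\label{lin}
Let $F$ be smooth near $A\in\Sym$, with $DF(A)=(F_{ij}(A))$ positive definite.
Suppose that $F(D^2u)=f$ outside a ball, that $f$ satisfies \eqref{decay}, and
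that $D^2u-A=O_{0,\alpha}(|x|^{-1})$. Then $F(A)=f(\infty)$, and \eqref{asym}
holds for some $\beta$ and $\gamma$.
\end{theorem}

\begin{proof}
By continuity $F(A)=f(\infty)$. Let $w\in C^2(\R^n)$ agree with $u-\frac12x^TAx$
near infinity.

\medskip
\textit{Step 1: Schauder estimates.}
For large $R=|x|$ and $z\in B_{1/2}$, put $w_R(z)=R^{-2}w(x+Rz)$. Then
$\|D^2w_R\|_{C^\alpha}\le C/R$ and $F(A+D^2w_R)=f(x+Rz)$, with right hand side
bounded in $C^{l,\alpha}$. Differentiating this equation $l$ times, by difference
quotients and the linear Schauder estimates \cite[Chapter 6]{GT}, we bound
$D^2w_R$ in $C^{l,\alpha}(B_{1/3})$ uniformly in $x$. So the equation
\[
\Big(\int_0^1F_{ij}(A+tD^2w_R)\,dt\Big)D_{ij}w_R=f(x+Rz)-f(\infty)
\]
has uniformly elliptic coefficients, bounded in $C^{l,\alpha}(B_{1/3})$. For any
$\beta\in\R^n$, the Schauder estimate for $w_R-w_R(0)-R^{-1}\beta\cdot z$ gives
\begin{equation}\label{schauder}
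|x|^{k-2}|D^kw(x)|\le C\Big(|x|^{-1}\sup_{B_{|x|/2}(x)}|Dw-\beta|+|x|^{-\zeta}\Big),\quad2\le k\le l+2 .
\end{equation}

\medskip
\textit{Step 2: The linear term.}
Let $L=F_{ij}(A)D_{ij}$, and let $\Gamma$ be its fundamental solution, so that
$|D\Gamma(x)|\le C|x|^{1-n}$. By Taylor's formula, $q:=Lw$ satisfies
\begin{equation}\label{q}
|q|\le C\big(|x|^{-\zeta}+|D^2w|^2\big)\quad\text{for large }|x|.
\end{equation}
Suppose that $q=O(|x|^{-s})$ with $2\le s\le\zeta$; by hypothesis this holds for
$s=2$. Splitting the convolution at $|z|=|x|/2$, and scaling in the outer part,
we have for large $|x|$
\[
|D\Gamma*q|(x)\le C|x|^{1-n}\int_{B_{|x|/2}}(1+|z|)^{-s}dz+C|x|^{1-s}\le C|x|^{-1}\omega_s(|x|).
\]
The components of $Dw-D\Gamma*q$ are annihilated by $L$ in $\R^n$, as
distributions, and are $o(|x|)$. By Liouville's theorem for harmonic functions,
$Dw-D\Gamma*q$ is a constant vector $\beta$. Thus
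\begin{equation}\label{grad}
|Dw-\beta|\le C|x|^{-1}\omega_s(|x|).
\end{equation}
If $s\le n$, then \eqref{schauder} and \eqref{grad} give
$|D^2w|^2\le C|x|^{-2s}\ln^2|x|\le C|x|^{-s-1}$, and by \eqref{q} we may replace
$s$ by $\min\{s+1,\zeta\}$. After finitely many steps $s=\zeta$ or $s>n$. In
either case $\omega_s=\omega_\zeta$, so \eqref{grad} and \eqref{schauder} prove
\eqref{asym} for $k\ge1$.

\medskip
\textit{Step 3: The constant term.}
Since $\int_r^\infty t^{-1}\omega_\zeta(t)\,dt\le C\omega_\zeta(r)$ for large
$r$, the function $w-\beta\cdot x$ converges along each ray, with error at most
$C\omega_\zeta(|x|)$. Its oscillation on $\partial B_r$ is at most
$C\omega_\zeta(r)\to0$, so all rays give the same limit $\gamma$. This is
\eqref{asym} for $k=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

It remains to write \eqref{eq} in the form required by Theorem \ref{hess}. For a
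constant $K$ to be chosen, let
\[
U=u+\tfrac K2|x|^2,\qquad N=(D^2U)^{-1},\qquad\nu_i=(\lambda_i+K)^{-1}.
\]
We shall use the elementary identity
\begin{equation}\label{arctan}
\arctan\frac{t+a-b}{t+a+b}=\arctan\frac{t+a}b-\frac\pi4,\qquad t>-(a+b).
\end{equation}

\begin{lemma}\label{structure}
In cases {\upshape(i), (ii), (iii)} and {\upshape(v)} there are $K\in\R$,
$\delta>0$, a compact convex set $\mathcal D\subset\Sym$ containing $0$, a
function $H$ smooth near $\mathcal D$, and a smooth strictly decreasing
$\Phi:\R\to\R$ with the following properties. On $\mathcal D$, the function $H$
is concave or convex and $DH>0$. Moreover $H(0)=\Phi(F_\tau^*)$, and for large
$|x|$,
\[
D^2U\ge2\delta I,\qquad N\in\mathcal D,\qquad H(N)=\Phi(f).
\]
\end{lemma}

\begin{proof}
\textit{Cases {\upshape(i)--(iii)}.} Take respectively $K=a-b$, $1$, $a$ and
\[
\varphi(\nu)=\frac{\sqrt{a^2+1}}{2b}\ln(1+2b\nu),\qquad\sqrt2\,\nu,\qquad
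\frac{\sqrt{a^2+1}}b\arctan(b\nu).
\]
Then $\nu_i>0$, and \eqref{eq} reads $\sum\varphi(\nu_i)=F^*_\tau-f$; in (iii) we
used \eqref{arctan}. Near infinity the $\nu_i$ are bounded by some
$1/(2\delta)$. In (iii) this is assumed, and in (i) and (ii) it holds because
$\varphi\ge0$ and $\varphi(\nu)\to\infty$ as $\nu\to\infty$. On $[0,\infty)$,
$\varphi$ is concave and $\varphi'>0$. So we can take
$\mathcal D=\{0\le M\le\delta^{-1}I\}$, $H(M)=\tr\varphi(M)$ and
$\Phi(t)=F_\tau^*-t$.

\smallskip
\textit{Case {\upshape(v)}.} We use Yuan's rotation \cite{Yuan2}. Write
$\Theta(M)=\tr\arctan M$. Choose $0<\vartheta<\frac\pi{n+1}$ with
$f>\frac{n-2}2\pi+(n+1)\vartheta$ near infinity, and let $K=\cot\vartheta$. Near
infinity,
$\arctan\lambda_i>f-\frac{n-1}2\pi>-\frac\pi2+(n+1)\vartheta$. Hence
\[
\lambda_i+K>\cot\vartheta-\cot((n+1)\vartheta)=:2\delta>0,\qquad
\arctan\lambda_i-\vartheta=\arctan\big(K-(1+K^2)\nu_i\big).
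\]
With $J(M)=KI-(1+K^2)M$, the equation becomes $\Theta(J(N))=f-n\vartheta$. The
set $\mathcal S=\{\Theta\ge\frac{n-2}2\pi+\vartheta\}\subset\Sym$ is convex
\cite[Lemma 2.1]{Yuan2}, and $e^{-\kappa\Theta}$ is convex on $\mathcal S$ for
some $\kappa>0$ \cite[Corollary 2.3]{CPW}. Both $J(N)$ and $J(0)$ lie in
$\mathcal S$, the latter because $\Theta(J(0))=\frac{n\pi}2-n\vartheta$. So we
can take
\[
\mathcal D=\{0\le M\le\delta^{-1}I:\ J(M)\in\mathcal S\},\quad
H=e^{-\kappa\,\Theta\circ J},\quad\Phi(t)=e^{-\kappa(t-n\vartheta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the cases covered by Lemma \ref{structure}, define on $\Sym$
\[
G(M)=\min_{M'\in\mathcal D}\big\{H(M')+\tr\big(DH(M')(M-M')\big)\big\}-\Phi(f(\infty))
\]
if $H$ is concave, and use the maximum instead if $H$ is convex. Then $G$ is
concave or convex, it is uniformly elliptic because $\mathcal D$ is compact, and
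$G=H-\Phi(f(\infty))$ on $\mathcal D$. By \eqref{nondeg} and \eqref{decay},
\[
G(0)=\Phi(F_\tau^*)-\Phi(f(\infty))\ne0,\qquad
G(N)=\Phi(f)-\Phi(f(\infty))=O_{0,\alpha}(|x|^{-\zeta}).
\]
We may decrease $\alpha$ in \eqref{decay} so that $\alpha<\bar\alpha$. Theorem
\ref{hess} gives $D^2u-A=O_{0,\alpha}(|x|^{-1})$ with $A=\tA^{-1}-KI>-KI$. On
$\{M>-KI\}$ the function $F_\tau(\lambda(M))$ is smooth with positive definite
derivative, so Theorem \ref{lin} gives \eqref{asym}.

In case (iv), let $\widehat u=(u+\frac a2|x|^2)/b$. By \eqref{arctan}, it solves
\eqref{eq} with $\tau=\frac\pi2$ and right hand side
$\widehat f=\frac{bf}{\sqrt{a^2+1}}+\frac{n\pi}4$. From $D^2\widehat u>-I$ and
\eqref{nondeg} we get $-\frac{n\pi}4\le\widehat f(\infty)<\frac{n\pi}2$. Thus one
of $\pm\widehat u$ falls under case (v) and satisfies \eqref{nondeg}, and
\eqref{asym} follows for $u$.

Finally, let $e$ be a unit vector. Since $Du-Ax\to\beta$, the integral of
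$u_{ee}-e^TAe$ over a distant line parallel to $e$ vanishes. So $e^TAe$ is a
value of $u_{ee}$, and $A$ inherits the lower bound on $D^2u$, strict or not. In
particular $F_\tau$ is continuous at $\lambda(A)$ in all cases, and
$F_\tau(\lambda(A))=f(\infty)$.
\end{proof}

\end{document}
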